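# The Strong Inner Model Hypothesis implies an inner model with a Woodin cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman, Welch and Woodin proved that the Strong Inner Model Hypothesis (SIMH) yields an inner model with a strong cardinal, and predicted that this could be improved to a Woodin cardinal. We prove their prediction. The proof uses only a first-order fragment of SIMH: lightface $\Sigma_1$ generic absoluteness with the cardinals up to $\aleph_{\omega+1}$ as parameter. We show that this fragment is equiconsistent with one Woodin cardinal.

## 1. Introduction

We use the formulation of [FWW]. The universe $V$ is regarded as a countable transitive model of Gödel–Bernays set theory, and an *outer model* is a larger such model with the same ordinals. Write $\mathrm{hcard}(p)$ for the size of the transitive closure of $p$. A set $p$ is *absolute* if a single parameter-free formula defines it in every outer model with the same cardinals $\le\mathrm{hcard}(p)$ as $V$. Friedman [F] introduced the following principle.

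> **SIMH.** Suppose $p$ is absolute, $V^*$ is an outer model with the same cardinals $\le\mathrm{hcard}(p)$ as $V$, and $\varphi(p)$ holds in an inner model of $V^*$. Then $\varphi(p)$ holds in an inner model of $V$.

The case without parameters is the Inner Model Hypothesis, IMH.

**Previous results.** To my knowledge, the best bounds are those of Friedman, Welch and Woodin [FWW, Theorems 2, 8 and 12].

- IMH implies an inner model with measurable cardinals of arbitrarily large Mitchell order.
- IMH is consistent relative to a Woodin cardinal with an inaccessible above it.
- SIMH implies an inner model with a strong cardinal.

Their closing remarks say it is likely that the last theorem "can be improved to obtain an inner model with a Woodin cardinal". They also show that, unless SIMH is inconsistent, it cannot be improved to an iterable inner model with a Woodin cardinal and an inaccessible above it.

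**New results.**

**Theorem 1.** *SIMH implies that there is an inner model with a Woodin cardinal. It also implies lightface $\Delta^1_2$ determinacy.*

Throughout the paper,
$$\lambda=\aleph_\omega,\qquad \theta=\aleph_{\omega+1},\qquad p=\langle\aleph_\alpha:\alpha\le\omega+1\rangle .$$
Since $\Sigma_1$ truth is definable, the following is a single first-order sentence.

> **Abs.** For every $\Sigma_1$ formula $\varphi(v)$, if $\varphi(p)$ is forced by a partial order that adds no subsets of $\lambda$, then $\varphi(p)$ holds.

SIMH implies Abs, and we determine the strength of Abs exactly.

**Theorem 2.**

(a) *ZFC + Abs proves that there is an inner model with a Woodin cardinal.*

(b) *If ZFC + "there is a Woodin cardinal" is consistent, then so is ZFC + Abs.*

Part (a) assumes no cardinal arithmetic. This matters because SIMH makes the continuum large. We do not decide whether full SIMH is consistent.

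**The idea.** As in [FWW], for each $n$ we force a club on which the square sequence of a mouse has order types at least $\omega_n$. Reflecting this statement gives a mouse $Q_n$ in $V$. To reach a contradiction one must compare these mice, and the comparison might scramble the positions of the cardinals $\omega_n$. In [FWW] this is prevented by working at cutpoints, which need not exist once there is a strong cardinal.

We replace cutpoints by the mechanism that Väänänen and Welch use for inner models with the correct cardinals [VW, Lemma 2.3]. Iteration maps are continuous at successor cardinals, so they preserve the true cofinalities of those cardinals. In a cardinal-correct model, weak covering bounds the same cofinalities from below. Väänänen and Welch deduce that the core model of such a model is universal. We combine their mechanism with a minimal hull to show that, relative to one fixed mouse, comparison can displace the $\omega_n$ by at most four places (Lemma 6).

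## 2. Background

Premice and iteration trees are those of [S2]. We write $Q|\alpha$ for the passive level of $Q$ of height $\alpha$, and $L[Q]$ for the model constructed from the extender sequence of $Q$. An ordinal is *measurable in $Q$* if it is the critical point of a total extender on the $Q$-sequence. A premouse is a *mouse* if every countable premouse elementarily embeddable into it is $(\omega_1+1)$-iterable.

$\mathrm{ZFC}^-$ includes Collection and omits Power Set. Cardinals and cofinalities without superscripts are computed in $V$.

Let NW be the statement that there is no inner model with a Woodin cardinal. Besides the basic theory of comparison, we use four published results.

**(F1)** [JS, Theorem 1.1] Assume NW. The core model $K$ is a proper class premouse, iterable for set-sized stacks of normal trees. For every $K$-cardinal $\nu\ge\omega_2$ we have $\mathrm{cf}(\nu^{+K})\ge|\nu|$. In particular, $\lambda^{+K}=\theta$.

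**(F2)** [S1, §2], [CS, Lemma 2.1] Assume NW. Let $Q\models\mathrm{ZFC}^-$ be a passive premouse with a largest cardinal and no Woodin cardinal.

- If $Q$ is a mouse, then it is iterable for normal trees of every set length.
- If $U$ is an uncountable transitive model of $\mathrm{ZFC}^-+\mathrm{NW}$ with $Q\in U$, then $Q$ is a mouse if and only if $U$ satisfies that it is.

We apply (F2) only to $Q$ of height $\theta$. Under NW such a $Q$ has no Woodin cardinal, since a Woodin cardinal $\delta$ of $Q$ would be Woodin in $L[Q|\delta]$.

**(F3)** [SZ, Theorem 2] An iterable Mitchell–Steel extender model satisfies $\square_\kappa$ for all its infinite cardinals $\kappa$.

If $W$ is such a model and $\lambda^{+W}=\theta$, then $L[W|\theta]$ is also an extender model, and it inherits iterability from $W$. So $L[W|\theta]$ contains a $\square_\lambda$-sequence.

**(F4)** (Woodin; see [N] and the proof of [FWW, Theorem 8].) If $\delta$ is Woodin, then $\mathrm{Col}(\omega,\delta)$ forces lightface $\Delta^1_2$ determinacy.

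**Assume NW throughout Sections 3 and 4.**

## 3. Full mice

Call $\Gamma\subseteq\theta$ *large* if it contains all points of cofinality $\omega_1$ of some club in $\theta$. The large sets form a $\theta$-complete filter, and "almost all" refers to this filter.

A mouse $Q$ is **full** if:

1. $Q$ is passive, has height $\theta$, satisfies $\mathrm{ZFC}^-$, and has $\lambda$ as its largest cardinal;
2. $\mathrm{cf}^Q(\lambda)$ is not measurable in $Q$;
3. for almost all $\alpha$, $\mathrm{cf}^Q(\alpha)$ is not measurable in $Q$.

Clause 2 is the stability condition of [JS]. Clause 3 holds whenever every measurable of $Q$ has cofinality $\omega$.

We say that $Q$ **covers** if, for every $k\ge2$, every successor cardinal $z$ of $Q$ with $\omega_{k+2}\le z<\lambda$ has $\mathrm{cf}(z)\ge\omega_k$.

**Lemma 3.** *There is a full mouse $Q_*$ such that $Q_*$ covers, every measurable of $Q_*$ has cofinality $\omega$, and $L[Q_*]$ contains a $\square_\lambda$-sequence.*

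*Proof.* We use a variant of the iterate $K'$ of [FWW]. Inside $K$, define a linear iteration $\langle K_\alpha,e_{\alpha\beta}\rangle$ with $K_0=K$. At stage $\alpha$, let $\kappa_\alpha$ be the least measurable of $K_\alpha$ below $\lambda$ whose $K$-cofinality is uncountable. Apply the first total extender with critical point $\kappa_\alpha$, which is the normal measure of order zero. Stop if there is no such cardinal.

The critical points strictly increase, so the iteration stops by stage $\lambda$. Let $e:K\to W$ be the resulting map. Every measurable of $W$ below $\lambda$ has $K$-cofinality $\omega$.

*Claim A. If $\omega\le x<\lambda$, then $e(x)<\rho$, where $\rho=(|x|^{++})^K$.*

Work in $K$. Suppose that $\kappa_\beta\le e_{0\beta}(x)$ for all $\beta<\alpha$. Then every ordinal below $e_{0\alpha}(x)$ has the form $e_{0\alpha}(g)(\kappa_{\beta_1},\dots,\kappa_{\beta_r})$ with $g:[x]^r\to x$. Hence $|e_{0\alpha}(x)|\le|x|^+\cdot|\alpha|$. Once a critical point exceeds the image of $x$, that image never moves again.

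So if the claim fails, then $\kappa_\alpha$ is defined and $\kappa_\alpha\le e_{0\alpha}(x)<\rho$ for every $\alpha<\rho$. By Fodor's lemma there are $\beta,\xi$ and a stationary set $S\subseteq\rho$ of ordinals of cofinality $\omega$ such that $\kappa_\alpha=e_{\beta\alpha}(\xi)$ for all $\alpha\in S$. Choose $\alpha\in S$ that is a limit point of $S$. Then
$$\kappa_\alpha=\sup\{\kappa_\gamma:\gamma\in S\cap\alpha\}.$$
So $\kappa_\alpha$ has cofinality $\omega$, contrary to its choice.

*Claim B. Let $y$ be an infinite $K$-cardinal. If $z>e_{0\alpha}(y)$ is a successor cardinal of $K_\alpha$, then $\mathrm{cf}^K(z)$ is a successor cardinal of $K$ greater than $y$.*

We use induction on $\alpha$. The iteration maps are definable in $K$ and continuous at successor cardinals. This handles every $z$ in the range of a map from an earlier model, and hence all limit stages.

In the remaining case, $z$ is represented in $K_{\alpha+1}$ by a function $g$ on $\kappa=\kappa_\alpha$ that is not constant almost everywhere. We may assume that its values are successor cardinals above $e_{0\alpha}(y)$. Work in $K_\alpha$, and let $\sigma$ be least such that $g\le\sigma$ almost everywhere. Then $\sigma>e_{0\alpha}(y)$ is a limit cardinal of cofinality $\kappa$, and $|z|\le\sigma^\kappa=\sigma^+$.

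If $\sigma=\kappa$, then $\mathrm{cf}(z)>\sigma$, because the ultrapower is closed under $\kappa$-sequences. If $\sigma>\kappa$, any family of fewer than $\sigma$ functions below $g$ has pointwise supremum below $g$ almost everywhere. Thus $\mathrm{cf}(z)\ge\sigma$, and the inequality is strict because $\sigma$ is singular.

In both cases $\mathrm{cf}^{K_\alpha}(z)=\sigma^{+K_\alpha}$. The induction hypothesis applied to this cardinal proves the claim.

Now put $Q_*=W|\theta$. By Claim A, $e[\lambda]\subseteq\lambda$. So $a\mapsto e(a)\cap\lambda$ injects $\mathcal P(\lambda)^K$ into $\mathcal P(\lambda)^W$. By (F1) and GCH in $W$, it follows that $\lambda^{+W}=\theta$. This gives clause 1, and (F3) gives the square sequence. Clause 3 holds because all measurables of $Q_*$ have cofinality $\omega$.

Suppose $\mathrm{cf}^W(\lambda)$ were a measurable of $W$ below $\lambda$. Then $\mathrm{cf}^K(\lambda)=\omega$. Hence $e(\lambda)=\sup e[\lambda]=\lambda$, and $\mathrm{cf}^W(\lambda)=\omega$, a contradiction. This gives clause 2.

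Finally, let $k\ge2$ and let $z\ge\omega_{k+2}$ be a successor cardinal of $W$. By Claim A, $z>e(\omega_k)$. By Claim B, $\mathrm{cf}^K(z)=\nu^{+K}$ for some $K$-cardinal $\nu\ge\omega_k$. By (F1), $\mathrm{cf}(z)\ge\omega_k$. So $Q_*$ covers. ∎

The next lemma is the usual comparison of stable universal mice. We include the proof because the continuity of the maps is essential.

**Lemma 4.** *Let $P,Q$ be full. There are a premouse $R$ of height $\theta$ and elementary maps $i:P\to R$ and $j:Q\to R$ that are continuous at the successor cardinals of their domains and fix almost all $\alpha<\theta$.*

*Proof.* Coiterate $P$ and $Q$ by least disagreement, using (F2). Consider either tree, with models $M_\alpha$, extenders $E_\alpha$ and branch maps $i_{\alpha\beta}$.

*Continuity.* Suppose the branch to $M_\beta$ does not drop, and $E_\alpha$ is applied to $M_\beta$ without dropping. We check that its critical point $\kappa$ is measurable in $M_\beta$.

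This is clear if $\alpha=\beta$. Otherwise $\kappa^{+M_\beta}<\mathrm{lh}(E_\beta)$, since there is no drop and $\mathrm{lh}(E_\beta)$ is not a cardinal of the passive model $M_\beta$. Also $\mathrm{lh}(E_\beta)$ is a cardinal of $M_\alpha$. The initial segment condition therefore puts the normal measure of $E_\alpha$ on the $M_\alpha$-sequence below $\mathrm{lh}(E_\beta)$. There the two sequences agree.

The ultrapower map is fully elementary, since $M_\beta\models\mathrm{ZFC}^-$. It is continuous at every limit ordinal whose $M_\beta$-cofinality differs from $\kappa$. By induction we obtain:

$(*)$ Along a non-dropping branch, $i_{0\alpha}$ is elementary, and it is continuous at every limit ordinal whose $M_0$-cofinality is not measurable in $M_0$.

In particular, $i_{0\alpha}$ is continuous at $\lambda$.

*Sizes.* We show by induction on $\alpha<\theta$ that $|M_\alpha|\le\lambda$ if the branch to $\alpha$ drops, and that $M_\alpha$ has height $\theta$ otherwise. Inductively all extenders used have length below $\theta$, which gives the dropping case.

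For a non-dropping ultrapower of $M_\beta$, put $\lambda'=i_{0\beta}(\lambda)$. This is a limit cardinal of $M_\beta$ above the critical point $\kappa$. For each $x<\lambda'$, the model $M_\beta$ contains at most $\lambda$ functions $[\kappa]^{<\omega}\to x$, so the image of $x$ is below $\theta$. By continuity, the image of $\lambda'$ is also below $\theta$. It is the largest cardinal of the ultrapower, whose height is therefore $\theta$. At a limit stage $\alpha<\theta$, the ordinal $i_{0\alpha}(\lambda)$ is a union of at most $\lambda$ sets of size $\lambda$, and the same conclusion follows.

*Termination before $\theta$.* Suppose the comparison lasts $\theta$ steps. The indices of disagreement are cofinal in $\theta$, and they are cardinals in both models at stage $\theta$.

On each side, we choose structures $N_\alpha$ of size at most $\lambda$ along a tail of the branch to $\theta$.

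- If the branch drops, take $N_\alpha=M_\alpha$ beyond the last drop.
- Otherwise $i_{0\theta}(\lambda)\ge\theta$, since this is the largest cardinal of $M_\theta$. By $(*)$ and the regularity of $\theta$, some $x<\lambda$ has $i_{0\theta}(x)\ge\theta$. Take $N_\alpha=i_{0\alpha}(M_0|x^{++M_0})$.

In both cases, the direct limit $N_\theta$ includes $\mathcal P(\theta)\cap M_\theta$.

The termination argument of [S2, Theorem 3.11] now applies. Take $X\prec V_\Omega$, for large $\Omega$, containing these objects, with $X\cap\theta=\alpha\in(\lambda,\theta)$. Then $\alpha$ lies on both branches, and on each side $i_{\alpha\theta}\restriction N_\alpha$ agrees with the uncollapse map of $X$. So the two branch maps have critical point $\alpha$ and agree on the common power set of $\alpha$. The first extenders used after $\alpha$ on the two branches are then compatible, which is impossible in a comparison.

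Thus the comparison ends before $\theta$. One side does not drop, and its last model is an initial segment of the other last model. By the size calculation, both models have height $\theta$, neither side drops, and the two models are equal. Let $R$ be this model and $i,j$ the branch maps.

By $(*)$, both maps are continuous at successor cardinals. By $(*)$ and clause 3, they are continuous at almost all $\alpha$. Since club many $\alpha$ are closed under both maps, almost all $\alpha$ are fixed. ∎

## 4. Comparison cannot displace the cardinals far

We first obtain a local form of Steel's definability property [S1].

**Lemma 5.** *There is a full mouse $P$ such that, for every large $\Gamma$, every $\xi<\lambda$ is definable in $P$ from finitely many elements of $\Gamma$.*

*Proof.* Let $H(\Gamma)\prec Q_*$ be the set of elements definable in $Q_*$ from parameters in $\Gamma$. For each $\xi<\lambda$ that is omitted by $H(\Gamma)$ for some large $\Gamma$, choose one such $\Gamma$. Let $\Gamma_0$ be the intersection of the chosen sets, or $\theta$ if there are none. Then $\Gamma_0$ is large, and
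$$H(\Gamma)\cap\lambda=H(\Gamma_0)\cap\lambda\quad\text{for every large }\Gamma\subseteq\Gamma_0.$$

Let $\sigma:P\to Q_*$ be the inverse of the transitive collapse of $H(\Gamma_0)$. Then $P$ is a mouse of height $\theta$. Its largest cardinal is $\sigma^{-1}(\lambda)\le\lambda$. Since $\lambda$ is a cardinal of $V$, we get $\sigma(\lambda)=\lambda$.

The map $\sigma$ fixes every $\alpha\in\Gamma_0$ with $\mathrm{otp}(\Gamma_0\cap\alpha)=\alpha$, so it fixes almost all $\alpha$. By elementarity, $P$ is full.

Given a large $\Gamma$, let $\Gamma'$ be the set of fixed points of $\sigma$ in $\Gamma\cap\Gamma_0$. For $\xi<\lambda$ we have $\sigma(\xi)\in H(\Gamma')$. Pulling its definition back along $\sigma$ defines $\xi$ in $P$ from elements of $\Gamma'$. ∎

Fix this $P$. The following lemma replaces the use of cutpoints.

**Lemma 6.** *Let $Q$ be a full mouse that covers, and let $i:P\to R$ and $j:Q\to R$ be as in Lemma 4. Then*
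$$i(\omega_n)<j(\omega_{n+4})\qquad\text{for every }n<\omega .$$

*Proof.* Let $z=(\omega_n)^{+P}$, so that $z\le\omega_{n+1}$. By Lemma 5, $z$ is definable in $P$ from common fixed points of $i$ and $j$. Evaluating the same definition in $Q$ gives an ordinal $z'$ with $j(z')=i(z)$. By elementarity, $z'$ is a successor cardinal of $Q$, and hence $z'<\lambda$.

The map $i$ is continuous at $z$, and $j$ is continuous at $z'$. Therefore
$$\mathrm{cf}(z')=\mathrm{cf}(j(z'))=\mathrm{cf}(i(z))=\mathrm{cf}(z)\le\omega_{n+1}.$$
Since $Q$ covers, taking $k=n+2$ shows that $z'<\omega_{n+4}$. Thus $i(\omega_n)<i(z)=j(z')<j(\omega_{n+4})$. ∎

## 5. The lower bound

A *square of length $\beta$* is a sequence $\langle C_\alpha:\alpha<\beta,\ \alpha\text{ limit}\rangle$ such that:

- each $C_\alpha$ is club in $\alpha$ and has order type at most $\lambda$;
- $C_\gamma=C_\alpha\cap\gamma$ whenever $\gamma<\alpha$ is a limit point of $C_\alpha$.

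Thus a square of length $\theta$ is a $\square_\lambda$-sequence.

The next forcing comes from [FWW, Theorem 10]. We repeat the argument to show that it needs no cardinal arithmetic.

**Lemma 7.** *Let $\vec C$ be a square of length $\theta$, and put $T_n=\{\alpha:\mathrm{otp}(C_\alpha)\ge\omega_n\}$. The closed bounded subsets of $T_n$, ordered by end-extension, add a club subset of $T_n$ and add no $\lambda$-sequences of ordinals.*

*Proof.* The set $T_n$ is unbounded, so the generic set is club. Since $\lambda$ is singular, it suffices to meet dense open sets $\langle D_\xi:\xi<\rho\rangle$ below a given condition $q_0$, where $\rho$ is regular and $\omega_n<\rho<\lambda$.

Take a continuous chain $\langle X_\eta:\eta<\theta\rangle$ of elementary submodels of a large well-ordered $H_\chi$, each of size $\lambda$. Arrange that $X_0$ includes $\lambda+1$ and contains the data, and that $\langle X_\zeta:\zeta\le\eta\rangle\in X_{\eta+1}$.

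Let $Z=\{X_\eta\cap\theta:\eta<\theta\}$, and choose a limit point $\delta$ of $Z$ of cofinality $\rho$. Then $Z\cap\lim(C_\delta)\cap T_n$ is club in $\delta$. List its first $\rho$ elements as $\langle\beta_\xi:\xi<\rho\rangle$. Their supremum $\beta_\rho$ also belongs to $T_n$.

Let $q_{\xi+1}$ be the least extension of $q_\xi$ in $D_\xi$ with maximum above $\beta_\xi$. At limits $\xi\le\rho$, put $q_\xi=\bigcup_{\zeta<\xi}q_\zeta\cup\{\beta_\xi\}$.

By coherence, the construction through $q_{\xi+1}$ is definable from the data, $Z\cap(\beta_\xi+1)$ and $C_{\beta_\xi}$. These belong to the model whose intersection with $\theta$ is $\beta_{\xi+1}$. Hence $\max q_{\xi+1}<\beta_{\xi+1}$. So each limit step produces a condition, and $q_\rho$ lies in every $D_\xi$. ∎

### Proof of Theorem 2(a)

Assume Abs and NW.

For a full mouse $Q$ and a limit ordinal $\beta\in(\lambda,\theta)$, let $S^Q(\beta)$ be the first square of length $\beta$ in the canonical well-order of $L_\theta[Q|\beta]$, if there is one. For limit $\alpha<\beta$, let $t^Q(\alpha,\beta)$ be the order type of the $\alpha$-th entry of $S^Q(\beta)$.

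The partial function $t^Q$ is defined over $Q$ by a fixed parameter-free formula, in which $\lambda$ is described as the largest cardinal. We use the same formula in iterates of $Q$.

Let $\varphi_n(p)$ assert that there are $Q,U,E$ such that:

- $Q$ is a premouse satisfying clauses 1 and 2 of fullness;
- $U$ is a transitive model of $\mathrm{ZFC}^-+\mathrm{NW}$, $Q\in U$, and $U\models$ "$Q$ is a mouse";
- every measurable of $Q$ has a cofinal $\omega$-sequence;
- for each $k\ge2$ and each successor cardinal $z$ of $Q$ in $[\omega_{k+2},\lambda)$, there is an increasing cofinal map $\omega_l\to z$ for some $l$ with $k\le l<\omega$;
- $E$ is club in $\theta$, and $t^Q(\alpha,\beta)$ is defined and at least $\omega_n$ for all $\alpha<\beta$ in $E$.

The ordinals $\omega_k$, $\lambda$ and $\theta$ are read from $p$, so $\varphi_n$ is $\Sigma_1$. By (F2), if $Q,U,E$ witness $\varphi_n(p)$ in $V$, then $Q$ is a full mouse that covers.

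*Claim. Every $\varphi_n(p)$ holds in $V$.*

Take $Q=Q_*$ and $U=H_\chi^V$ for a large regular $\chi$. These satisfy the first four requirements, which persist to forcing extensions.

Let $\vec C$ be the first square of length $\theta$ in $L[Q_*]$. Consider elementary substructures of a large level of $L[Q_*]$ that have size $\lambda$, contain $\vec C$, and meet $\theta$ in an ordinal $\beta>\lambda$. Such a substructure collapses to a level of $L[Q_*|\beta]$, and $\vec C$ collapses to $\vec C\restriction\beta$. Hence there is a club $D\subseteq\theta$ such that
$$S^{Q_*}(\beta)=\vec C\restriction\beta\qquad\text{for all }\beta\in D.$$

Force a club $G\subseteq T_n$ by Lemma 7. Then $E=G\cap D$ satisfies the last requirement. The forcing adds no subsets of $\lambda$, so Abs proves the claim.

For each $n$, choose witnesses $Q_n,E_n$ to $\varphi_{n+4}(p)$ in $V$. Apply Lemma 4 to obtain
$$i_n:P\to R_n,\qquad j_n:Q_n\to R_n .$$
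Choose $\alpha<\beta$ of cofinality $\omega_1$ that belong to every $E_n$ and are fixed by every $i_n$ and $j_n$. By Lemma 6,
$$t^{R_n}(\alpha,\beta)=j_n\big(t^{Q_n}(\alpha,\beta)\big)\ge j_n(\omega_{n+4})>i_n(\omega_n).$$

By elementarity of $i_n$, the value $t^P(\alpha,\beta)$ is defined and exceeds $\omega_n$. This holds for every $n$, so $t^P(\alpha,\beta)=\lambda$. But $t^P(\alpha,\beta)$ is the order type of a club in $\alpha$, so it has cofinality $\omega_1$. This contradicts $\mathrm{cf}(\lambda)=\omega$. ∎

### Proof of Theorem 1

The parameter $p$ is absolute, and $\mathrm{hcard}(p)=\theta$. A forcing that adds no subsets of $\lambda$ preserves all cardinals $\le\theta$. If it forces a $\Sigma_1$ statement $\varphi(p)$, then SIMH gives an inner model of $V$ satisfying $\varphi(p)$. By upward absoluteness, $\varphi(p)$ holds in $V$. Thus SIMH implies Abs, and Theorem 2(a) gives an inner model $N$ with a Woodin cardinal $\delta$.

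Let $g$ be $\mathrm{Col}(\omega,\delta)$-generic over $V$. By (F4), $N[g]$ satisfies $\Delta^1_2$ determinacy. By IMH, so does some inner model $M$ of $V$.

By Shoenfield absoluteness, a $\Delta^1_2$ definition in $V$ is also a $\Delta^1_2$ definition in $M$. So $M$ has a winning strategy for the corresponding game. Being a winning strategy is $\Pi^1_2$, so the strategy also wins in $V$. ∎

## 6. The upper bound

We need a set-sized case of Jensen's coding theorem [BJW], and we give a direct proof. The use of squares and scales in place of fine structure follows the approach of Shelah and Stanley [ShS]. We write $<^*$ and $\le^*$ for eventual domination.

**Lemma 8.** *Suppose $x$ is a real and $\mathcal P(\lambda)\subseteq L[x]$. For every $B\subseteq\theta$, some set forcing preserves the cardinals $\le\theta$ and adds a real $y$ with $B\in L[x,y]$.*

*Proof.* The hypothesis implies that $L[x]$ has the correct cardinals $\le\theta$, and that GCH holds at all infinite cardinals $\le\lambda$.

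**Step 1: coding $B$ by a subset of $\lambda$.** In $L[x]$, fix:

- a $\square_\lambda$-sequence $\vec C$;
- a map $b:\theta\to\theta$ taking each value unboundedly often;
- a $<^*$-increasing cofinal sequence $\langle f_\xi:\xi<\theta\rangle$ in $\prod_{n\ge1}\omega_{n+1}$ such that, whenever $\mathrm{otp}(C_\xi)<\lambda$, the pointwise supremum of $\{f_\zeta:\zeta\in C_\xi\}$ is $\le^*f_\xi$.

The last sequence is built by recursion: the product has size $\theta$, and any $\lambda$ of its members are $<^*$-bounded.

A sequence $s=\langle s_n:n\ge1\rangle$ of binary strings *marks* $\xi$ if $s_n(f_\xi(n))$ is defined and equal to $1$ for all large $n$. Let $\mathbb P$ consist of those $s$ such that $s_n\in2^{<\omega_{n+1}}$ for all $n$, and $b(\xi)\in B$ for every marked $\xi$. Order $\mathbb P$ by coordinatewise extension.

Appending zeros marks nothing new. So, by density, the generic sequence marks only ordinals already marked by a condition in the filter.

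Given $s$ and $\gamma\in B$, choose $\xi$ such that $b(\xi)=\gamma$ and $f_\xi$ eventually dominates the lengths of $s$. For large $n$, append zeros to $s_n$ followed by a $1$ at position $f_\xi(n)$. The only newly marked ordinal is $\xi$. Hence the generic sequence $g$ satisfies
$$B=\{b(\xi):g\text{ marks }\xi\}\in L[x,g].$$

For $k\ge1$, splitting the coordinates gives $\mathbb P\cong\mathbb P_{<k}\times\mathbb P_{\ge k}$, where $|\mathbb P_{<k}|\le\omega_k$. We show that $\mathbb P_{\ge k}$ adds no sequences of ordinals of length $\rho=\omega_k$.

Fix a condition $s^0$ and dense open sets $\langle D_\gamma:\gamma<\rho\rangle$. Take a continuous chain $\langle X_i:i\le\rho\rangle$ of elementary submodels of a large well-ordered $H_\chi$, each of size $\rho$. Arrange that $X_0$ contains the data and includes $H_\rho$, and that $\langle X_l:l\le i\rangle\in X_{i+1}$. Put
$$h_i(n)=\sup(X_i\cap\omega_{n+1})\quad(n\ge k),\qquad \delta_i=\sup(X_i\cap\theta),\qquad\delta=\delta_\rho .$$

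For each $i<\rho$, the function $h_i$ belongs to $X_{i+1}$, so it is eventually dominated by some $f_\zeta$ with $\zeta\in C_\delta$. A single threshold $n^*$ works for unboundedly many $i$. Since the $h_i$ increase pointwise, every $i<\rho$ has some $\zeta_i\in C_\delta$ with $h_i(n)\le f_{\zeta_i}(n)$ for all $n\ge n^*$.

Let $I\subseteq\rho$ be a club of limit ordinals $i$ such that $\delta_i\in\lim(C_\delta)$ and $\zeta_l<\delta_i$ for all $l<i$. Since $\mathrm{cf}(\delta)>\omega$, we have $\mathrm{otp}(C_\delta)<\lambda$. Coherence and the choice of the $f_\xi$ now give
$$h_i\le^*f_{\delta_i}\qquad\text{for }i\in I\cup\{\rho\}.$$

Enumerate $I\cup\{\rho\}$ increasingly as $\langle i_\gamma:\gamma\le\rho\rangle$. Let $s^{\gamma+1}$ be the least extension of $s^\gamma$ in $D_\gamma$ whose lengths are pointwise at least $h_{i_\gamma}$. Take unions at limits.

Proper initial segments of $I$ belong to $X_0$, so inductively $s^{\gamma+1}\in X_{i_\gamma+1}$. At a limit $\gamma$, the lengths of $s^\gamma$ are therefore exactly $h_{i_\gamma}$. We check that $s^\gamma$ is a condition.

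- If $\xi\ge\delta_{i_\gamma}$, then $h_{i_\gamma}\le^*f_\xi$, so $\xi$ is not marked.
- If $\xi<\delta_{i_\gamma}$, then $f_\xi<^*h_{i_{\gamma'}}$ for some $\gamma'<\gamma$. So $\xi$ is marked only if $s^{\gamma'+1}$ already marks it.

Thus $s^\rho$ is a condition lying in every $D_\gamma$.

It follows that $\mathbb P=\mathbb P_{\ge1}$ preserves every $\omega_k$, preserves GCH below $\lambda$, and forces $\mathrm{cf}(\theta)>\omega_k$ for every $k$. So it also preserves $\theta$. Code $g$ by a function $m:\lambda\to2$ such that $B\in L[x,m]$.

**Step 2: coding $m$ by a real.** In $L[x]$ choose, for each $n<\omega$, sets $a^n_\xi$ $(\xi<\omega_{n+1})$ of odd ordinals, each unbounded in $\omega_n$, with pairwise bounded intersections.

Work in the extension from Step 1. A condition is a sequence $\langle(u_n,F_n):n<\omega\rangle$ such that:

- $u_n\in2^{<\omega_n}$, and $u_n(2\gamma)=m(\gamma)$ wherever it is defined;
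- $F_n\subseteq u_{n+1}^{-1}\{0\}$ and $|F_n|<\omega_n$.

An extension lengthens the $u_n$ and enlarges the $F_n$. It may add no new $1$ to $u_n$ on any $a^n_\xi$ with $\xi$ in the old $F_n$.

By density and almost disjointness, the generic functions $v_n:\omega_n\to2$ satisfy
$$v_{n+1}(\xi)=0\iff v_n\text{ is eventually }0\text{ on }a^n_\xi .$$
Put $y=v_0$. Then $L[x,y]$ recovers the sequence of the $v_n$, and hence $m$ and $B$.

Restriction to the coordinates $n>k$ is a projection onto a forcing closed under descending sequences of length at most $\omega_k$. In the quotient, conditions with the same $u_0,\dots,u_k,F_0,\dots,F_{k-1}$ are compatible. There are only $\omega_k$ such tuples, so the quotient is $\omega_{k+1}$-c.c. Therefore $\omega_{k+1}$ and $\theta$ keep cofinality greater than $\omega_k$. As $k$ was arbitrary, all cardinals $\le\theta$ are preserved. ∎

### Proof of Theorem 2(b)

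We adapt the cone argument of [FWW, Theorem 8]. Using Lemma 8 and finite fragments of ZFC removes the need for an inaccessible.

By (F4), we may work in ZFC with $\Delta^1_2$ determinacy. By compactness, it suffices to find a model of $S+\mathrm{Abs}$ for each sufficiently large finite $S\subseteq\mathrm{ZFC}$.

Choose a finite $T\subseteq\mathrm{ZFC}$ that suffices for the basic theory of set forcing and has the following property. Whenever $U$ is a countable transitive model of $T$ and $x$ is a real in a set-generic extension $U[g]$, the model $L[x]^{U[g]}$ satisfies $S$.

For a real $x$, let $\beta(x)$ be the least height of a countable transitive model of $T$ that has a set-generic extension containing $x$. It exists by reflection. Put
$$N_x=L_{\beta(x)}[x].$$
Then $N_x\models S$. Moreover, $x\le_Tz$ implies $\beta(x)\le\beta(z)$.

Given a code for a countable ordinal $\beta$, the existence of such a model of height $\beta$ is $\Sigma^1_1$ in that code and $x$. The nonexistence of one of smaller height is $\Pi^1_1$. Hence, for each sentence $\psi$, the Turing-invariant set $\{x:N_x\models\psi\}$ is $\Sigma^1_2$. The same holds for $\neg\psi$, so the set is $\Delta^1_2$.

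By Martin's cone lemma, each of these countably many sets contains or avoids a cone. Fix $x$ such that $N_z\equiv N_x$ for all $z\ge_Tx$. We show that $N_x\models\mathrm{Abs}$.

Compute $\lambda,\theta,p$ in $N_x$. Suppose that, over $N_x$, the forcing $\mathbb Q$ adds no subsets of $\lambda$ and forces the $\Sigma_1$ statement $\varphi(p)$. In the extension, $\varphi(p)$ has a witness of hereditary size at most $\theta$, coded by some $B\subseteq\theta$. Lemma 8 applies there. Let $\dot{\mathbb R}$ name the forcing that it supplies.

Let $U[g]\ni x$ witness the definition of $\beta=\beta(x)$. Choose $G*H$ generic for $\mathbb Q*\dot{\mathbb R}$ over $U[g]$, and hence over $N_x$. Let $y$ be the coding real, and put $z=x\oplus y$.

The model $U[g][G*H]$ is a set-generic extension of $U$ containing $z$. Thus $\beta(z)=\beta$, and
$$N_x\subseteq N_z\subseteq N_x[G*H].$$
So $N_z$ has the same cardinals $\le\theta$ as $N_x$. It contains $B$, so it satisfies the parameter-free sentence
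$$\varphi\big(\langle\aleph_\alpha:\alpha\le\omega+1\rangle\big).$$
Since $N_z\equiv N_x$, this sentence holds in $N_x$. Hence $N_x\models S+\mathrm{Abs}$. ∎
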